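# Can causal effects be estimated uniformly when confounders are hidden? Fans, weak edges and the rate $n^{-1/4}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under $k$-triangle faithfulness, causal effects can be estimated uniformly consistently with no lower bound on edge strengths, provided that no confounder is hidden. Whether this proviso can be removed has remained open. We answer the question for linear Gaussian models with any number of hidden variables. Triangle faithfulness is not enough. Neither is a bound on partial correlations by the coefficients of the causal graph or of its maximal ancestral graph. We introduce $k$-fan faithfulness, which restricts cancellation only along inducing paths and closed discriminating paths. For random parameters it holds with probability tending to one as $k\to0$, uniformly in the scales of the edges. Under it we construct an interval that is honest in finite samples, and a uniformly consistent estimator that reports every effect identified by the Markov equivalence class. The interval has length $O(k^{-1/2}n^{-1/4})$, and this order is optimal. In a four-variable model, no assumption that lets one particular edge be weak can improve on $n^{-1/4}$.

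## 1 Introduction

When some common causes are unobserved, a standard route to a causal effect is to run the FCI algorithm (Spirtes et al., 2000) and to estimate the effect if the resulting equivalence class identifies it. Under faithfulness this is consistent at each fixed distribution, but Robins et al. (2003) proved that the guarantee cannot be made uniform. Strong faithfulness restores uniformity (Zhang and Spirtes, 2003; Kalisch and Bühlmann, 2007; Colombo et al., 2012). It forbids weak edges altogether, and it excludes much of the parameter space (Uhler et al., 2013).

Spirtes and Zhang (2014) found a way to keep weak edges. Their $k$-triangle faithfulness bounds certain partial correlations from below by $k$ times an edge coefficient. Their estimator, which may answer "Unknown", is uniformly consistent under this assumption. Wang and Spirtes (2022) extended the result beyond the Gaussian case. Both papers exclude hidden confounders, and the second ends by asking whether they can be admitted.

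The question goes back to Zhang and Spirtes (2003, Section 3.1). They observed that bounding partial correlations by direct effects fails in the presence of confounders. They suggested, without proof, using the parameters of the maximal ancestral graph (MAG) instead, and pointed out that these need not be causal effects.

Our question is therefore: *with hidden confounders and arbitrarily weak edges, can the effects that faithfulness identifies be estimated uniformly, and how fast?*

**Two new obstacles.** The first is that more cancellations are undetectable. A triangle-faithful directed acyclic graph (DAG) can exactly imitate a faithful confounded model with a different effect. The second involves no cancellation. Behind a confounder, an edge with coefficient $t$ can change an effect by $t$ while violating the conditional independence constraints only by $t^2$. The first obstacle determines our assumption, and the second determines the rate.

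*Table 1. Uniform estimation of identified effects in linear Gaussian models.*

| Assumption | Hidden confounders | Weak edges | Outcome |
|---|---|---|---|
| Faithfulness | yes | yes | impossible (Robins et al., 2003) |
| Strong faithfulness | yes | no | possible (Zhang and Spirtes, 2003) |
| $k$-triangle faithfulness | no | yes | possible (Spirtes and Zhang, 2014) |
| Triangle or edgewise bounds | yes | yes | fails for some effects (Theorem 6) |
| $k$-fan faithfulness | yes | yes | possible, with sharp rate $n^{-1/4}$ (Theorem 10, Corollary 11) |

**Main result.** Under $k$-fan faithfulness (Definition 4) there is an estimator that is uniformly consistent in the sense of Spirtes and Zhang (Theorem 10). It knows nothing about the graph, the causal order or the hidden variables. It returns a number, with probability tending to one, whenever the distribution is faithful to a MAG whose equivalence class identifies the effect. No estimator can give this guarantee for a class that does not identify the effect.

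**Other results.**

1. **The rate** (Theorem 3, Corollary 11). The worst-case order $k^{-1/2}n^{-1/4}$ is exact in both $k$ and $n$. The exponent $1/4$ is forced by weak edges alone.
2. **The assumption** (Proposition 5, Theorem 6). It tolerates edges of all scales. Fans of every order are needed, and edge coefficients cannot replace the strengths of inducing paths.
3. **A global error bound** (Theorems 7 and 8). If a distribution nearly fits a MAG and has a margin, the strong edges of the true graph are Markov equivalent to that MAG. The error in any identified effect is of order at most the square root of the misfit.

**Inference after causal discovery.** Our method comes from Zhao (2026), who studies honest intervals for DAGs with a known superset of the skeleton and one or two weak edges. We take three ideas from that paper:

- Explanations of the data that need a cancellation are removed by a local faithfulness condition.
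- For the other explanations, the error in the effect vanishes with the weak coefficient and is therefore divisible by it.
- The convex hull over the surviving explanations is an honest interval.

With hidden variables the error vanishes on a union of coordinate subspaces, so we replace divisibility by a statement about monomials (Lemma 13). Zhao's first-order separation of explanations has no analogue here, by Theorem 3. The $n^{-1/4}$ plateau in that paper has a different cause, namely known noise variances.

Without hidden confounders, Strieder and Drton (2023) invert tests over graphs, Kang et al. (2026) give confidence regions for the equivalence class, and Jahn et al. (2026) control false discoveries under a condition weaker than triangle faithfulness.

**Related work.** Zhang and Spirtes (2008) showed that triangle faithfulness and minimality make every failure of faithfulness in a DAG detectable. Theorem 7 adapts their device of restricting the true graph to the apparent skeleton. Zhalama et al. (2019) weakened faithfulness for hidden-variable models, in particular to pairs joined by an inducing path. Their results are qualitative and concern the population. Evans (2020) related tangency of models to slow model selection, and showed that Gaussian MAG models with the same adjacencies are tangent at independence. Our second-order effect occurs at a strongly faithful distribution.

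**Organization.** Section 2 fixes the framework. Section 3 gives the four-variable lower bound, Section 4 treats general graphs, and Section 5 discusses limitations. The appendices contain the longer proofs.

## 2 Setup

### 2.1 Models, graphs and targets

Let $V=\{1,\dots,p\}$ index the observed variables, with $p\ge2$. A *model* $\theta=(B,\Omega)$ specifies
$$X=B^\top X+\varepsilon,\qquad \varepsilon\sim N(0,\Omega),\qquad \Sigma(\theta)=(I-B)^{-\top}\Omega(I-B)^{-1}.$$
Here $\Omega=(\omega_{uv})$ is positive definite, and the non-zero entries of $B=(\beta_{uv})$ form no directed cycle. Every linear Gaussian DAG model with hidden variables induces such a model on its observed variables, with the same total effects.

The graph $G(\theta)$ has an edge $u\to v$ if $\beta_{uv}\ne0$, and an edge $u\leftrightarrow v$ if $\omega_{uv}\ne0$ and $u\neq v$. A pair may carry both. All graphs below are of this kind, and we identify them with their edge sets. We write $\theta_e$ for the parameter of the edge $e$, and $\Theta_F$ for the models with $G(\theta)\subseteq F$.

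For $M\ge1$, let $\Theta(M)$ be the models with all $|\beta_{uv}|\le M$ and with the eigenvalues of $\Sigma(\theta)$ in $[1/M,M]$. On this set $\Omega$ is bounded.

Every vertex counts as its own ancestor, and $\mathrm{An}$ denotes the set of ancestors. A path is *open given* $W$ if no non-collider on it is in $W$ and every collider is in $\mathrm{An}(W)$. A set $W\subseteq V\setminus\{u,v\}$ *separates* $u$ and $v$ if no path between them is open. We write $F\simeq F'$ if two graphs have the same separations. A covariance is *faithful* to $F$ if its partial correlations $\rho(u,v\mid W)$ vanish exactly at the separations of $F$. A model is faithful if its covariance is faithful to its graph.

A path is *inducing* if each interior vertex is a collider and an ancestor of an endpoint. Single edges are inducing paths. Two vertices are *linked* if an inducing path joins them.

A graph is *ancestral* if no bidirected edge joins a vertex to one of its ancestors. It is a MAG if, in addition, every non-adjacent pair can be separated. The graph $\mathrm{MAG}(F)$ joins the linked pairs of $F$, by $u\to v$ if $u$ is an ancestor of $v$ and by $u\leftrightarrow v$ if neither is an ancestor of the other.

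An *effect* $\tau$ is a polynomial in the entries of $B$. Examples are a direct effect $\beta_{xy}$ and a total effect $\sum_{j<p}(B^j)_{xy}$. It is *identified in* a MAG $H$ if any two models with equal covariances and graphs equivalent to $H$ give it the same value. Let $B_H(\Sigma)$ collect the coefficients of the regression of each vertex on its parents in $H$, and put $\tau_H(\Sigma)=\tau(B_H(\Sigma))$.

**Lemma 1 (Identification).** *If $\tau$ is identified in $H$, then $\tau(\theta)=\tau_H(\Sigma(\theta))$ for all $F\simeq H$ and $\theta\in\Theta_F$. Otherwise there are two faithful models with graphs equivalent to $H$, equal covariances and different effects.*

The proof is in Appendix B.1. Unless stated otherwise, constants $c,C>0$ depend only on $p$, $M$ and $\tau$.

### 2.2 Honesty, length and abstention

We observe $n$ independent copies of $X$, with joint law $P_\theta$. An interval $J$ is *honest* over a class of models if $P_\theta(\tau(\theta)\in J)\ge1-\alpha$ throughout the class. We take $\alpha<1/2$ and write $|J|$ for the length.

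Following Spirtes and Zhang (2014), an estimator $\hat\tau_n$ may report a number or abstain. It is *uniformly consistent* over a class if, for every $\delta>0$,
$$\sup_\theta P_\theta\bigl(\hat\tau_n\text{ reports and }|\hat\tau_n-\tau(\theta)|>\delta\bigr)\to0 .$$
Permanent abstention meets this definition, so a positive result must also say when the estimator reports. Our lower bounds use the usual two-point argument (see Low, 1997; Zhao, 2026).

**Lemma 2 (Two points).** *Let the class contain $\theta$ and $\theta'$. Every honest interval satisfies*
$$E_\theta|J|\ge|\tau(\theta)-\tau(\theta')|\,\bigl(1-2\alpha-d_{\rm TV}(P_\theta,P_{\theta'})\bigr).$$
*If the covariances are equal and the effects differ, every uniformly consistent estimator abstains at $\theta$ with probability tending to one.*

*Proof.* Under $P_\theta$, the interval contains both effects with probability at least $1-2\alpha-d_{\rm TV}$. For the second claim, take $\delta$ below half the difference of the effects. Any reported number then errs by more than $\delta$ for one of the two models. ∎

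## 3 A four-variable model: an edge seen only at second order

### 3.1 The model

Let $H_*$ be the MAG
$$b\to u,\qquad b\to v,\qquad a\leftrightarrow u,\qquad a\leftrightarrow v,\qquad a\leftrightarrow b .$$
Its only separation is that of $u$ and $v$ by $\{b\}$. In any equivalent graph, the other ancestors of $\{u,v\}$ separate this pair (fact (F2) in Appendix B.1), so they consist of $b$ alone. Thus $a$ is not an ancestor of $b$. The effect of $a$ on $b$ is identified in $H_*$ and equals zero. FCI reaches this conclusion through its rule R3 (Zhang, 2008).

Now add the edge $a\to b$ with coefficient $t$. The effect becomes $t$, while
$$\operatorname{Cov}(X_u,X_v\mid X_b)=-\,t^2\,\frac{\omega_{au}\,\omega_{av}}{\operatorname{Var}X_b}.$$
Conditioning on $b$ opens the collider $a$ through the weak edge, and the resulting dependence uses that edge twice. Nothing cancels.

### 3.2 The rate of the minimax length

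**Theorem 3 (Lower bound).** *Let $\theta_0$ be faithful with graph $H_*$. Consider any class that contains the faithful models in some neighbourhood of $\theta_0$ in $\Theta_{H_*\cup\{a\to b\}}$. There is $c_0>0$ such that, for every $n$, every honest interval for the effect of $a$ on $b$ satisfies*
$$E_{\theta_0}|J|\ge c_0\,n^{-1/4}.$$

The proof is in Appendix A. The bound holds at a fixed, strongly faithful distribution. It applies to every assumption that lets the single edge $a\to b$ be weak near that distribution.

The target need not be zero. Add a variable $y$ with parents $a$ and $b$ and an independent error. The total effect of $a$ on $y$ is identified by adjusting for $b$, by the criterion of Perković et al. (2018). The weak edge moves it by $t\beta_{by}$. The same proof, with the equation of $y$ held fixed, gives the same rate.

## 4 General graphs

### 4.1 Setting

Fix a model $\theta$ with graph $G$.

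**Strength.** Give an edge the weight $w(e)=\min\{1,|\theta_e|\}$, and a subgraph the weight $w(F)=\prod_{e\in F}w(e)$. The *strength* of a pair is
$$s(u,v)=\max\{w(F):F\subseteq G,\ u\text{ and }v\text{ are linked in }F\},$$
or zero if the pair is not linked in $G$. The maximum is attained by an inducing path together with directed paths that lead its colliders to its endpoints. If any of these edges is weak, the product is small.

**The link graph.** The graph $L$ has an edge $u\to v$ if the two vertices are linked in $G$ and $u$ is an ancestor of $v$. It has an edge $u\leftrightarrow v$ if some inducing path of $G$ between them has arrowheads at both ends. Thus $L$ is $\mathrm{MAG}(G)$ with the confounded links marked.

A pair linked in $G$ is *plain* if exactly one inducing path of $L$ joins it. Parallel edges count as different paths.

**Fans.** A *fan of order* $m\ge0$ is a path $\langle u,q_1,\dots,q_m,b,v\rangle$ on which every $q_i$ is a collider and is also a parent of $v$. A set $W$ *opens* the fan if it contains every $q_i$, and contains $b$ exactly when $b$ is a collider. A fan with non-adjacent endpoints is a *discriminating path*; those of order zero are the unshielded triples.

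**Definition 4 ($k$-fan faithfulness).** A set $W\subseteq V\setminus\{u,v\}$ is *legal* for a linked pair $u,v$ if the pair is not plain, or if $W$ opens a fan of $L$ between them, in either direction. For $k\in(0,1]$, the model is *$k$-fan faithful* if
$$|\rho(u,v\mid W)|\ \ge\ k\,s(u,v)^2\qquad\text{for every linked pair and every legal }W.\tag{FF}$$
The class $\Theta(k,M)$ consists of the $k$-fan faithful members of $\Theta(M)$.

If $G$ is a DAG, then $L=G$, all linked pairs are plain, and $s$ is the weight of the edge. Fans of order zero give the triangles and conditioning sets of $k$-triangle faithfulness, with the coefficient replaced by its square. The only other fans are $u\to q\leftarrow b\to v$ with $q\to v$.

Condition (FF) does not imply faithfulness. For example, it places no restriction on the DAG with edges $1\to2\to3\to4$ and $1\to4$, whose two paths may cancel exactly.

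### 4.2 What the assumption allows, and why its parts are needed

**Proposition 5 (Edges of all scales).** *Fix a graph and arbitrary scales $t_e\in(0,1]$. Give the errors unit variance, and put $\theta_e=t_eU_e$ with the $U_e$ independent and uniform on $[-\frac1{2p},\frac1{2p}]$. Then*
$$\Pr\bigl(\theta\in\Theta(k,6)\bigr)\ge1-Ck^{1/(2p^2)},$$
*where $C$ depends only on $p$.*

In contrast, strong faithfulness with a fixed margin fails once the scale of an edge of a DAG is small enough. The proof (Appendix B.2) shows that every parameter enters the numerator of a partial correlation with degree at most two. This is the reason for the square in (FF).

**Theorem 6 (Triangles and edges do not suffice).** *For each property below there are a MAG $H$ and an effect identified in $H$ such that the following holds. For every faithful model $\theta$ with graph $H$, some model $\theta'$ has the same covariance, a different effect, and the stated property for all small $k$.*

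1. *$\theta'$ has no hidden confounder and is $k$-triangle faithful.*
2. *For a prescribed $m\ge1$, $\theta'$ satisfies (FF) except at one pair and one set, which is legal only through a fan of order $m$.*
3. *$|\rho(u,v\mid W)|\ge k|\theta'_e|$ for every edge $e$ of $G(\theta')$, with endpoints $u,v$, and every $W$. The same holds for the edges and parameters of $\mathrm{MAG}(G(\theta'))$.*

By Lemma 2, no estimator that is uniformly consistent over a class containing both models can report at $\theta$. Part 1 shows that triangle faithfulness must be strengthened even on unconfounded models, once confounding is a possibility. Part 2 shows that no order of fans can be dropped. Part 3 shows that a bound in terms of MAG parameters does not deliver the identified causal effects. The proof is in Appendix B.3.

### 4.3 The error bound

For a MAG $H$ and a covariance $\Sigma$, define the *misfit* and the *margin*
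$$d_H(\Sigma)=\max_{W\text{ separates }u,v\text{ in }H}|\rho(u,v\mid W)|,\qquad 
\lambda_H(\Sigma)=\min_{W\text{ does not separate }u,v\text{ in }H}|\rho(u,v\mid W)|.$$
An empty maximum is $0$ and an empty minimum is $1$. Thus $\Sigma$ is faithful to $H$ exactly when $d_H=0<\lambda_H$. Both numbers are features of the observed distribution, and the class $\Theta(k,M)$ bounds neither. Let $G_\eta$ consist of the edges of $G$ with weight greater than $\eta$.

**Theorem 7 (Structure).** *There are $c,C>0$ with the following property. Let $\theta\in\Theta(k,M)$, let $H$ be a MAG, and let $d$ and $\lambda$ be its misfit and margin at $\Sigma(\theta)$. If*
$$(d/k)^{1/(4p)}<\eta\le c\lambda,$$
*then $G_\eta\simeq H$, and $s(u,v)\le C(d/k)^{1/2}$ for every pair that is not adjacent in $H$.*

Take $d=0$ and $\eta$ below all edge weights. Then a fan-faithful model whose covariance is faithful to some MAG is itself faithful. This is a hidden-variable counterpart of the detectability theorem of Zhang and Spirtes (2008).

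The theorem does not say that the deleted edges are of order $\sqrt{d/k}$. A new link can be created by several weak edges together, and then only their product is controlled. This suffices for effects.

**Theorem 8 (Error bound).** *Let $\tau$ be identified in $H$. Every $\theta\in\Theta(k,M)$ whose covariance $\Sigma$ has $\lambda_H(\Sigma)>0$ satisfies*
$$|\tau(\theta)-\tau_H(\Sigma)|\ \le\ C\,\lambda_H(\Sigma)^{-2p}\sqrt{d_H(\Sigma)/k}.$$

The proofs are in Appendices B.4 and B.5.

### 4.4 The estimator and its minimax rate

**Definition 9 (Procedure).** Let $\hat\Sigma$ be the sample second-moment matrix, and let $\|\cdot\|$ be the operator norm. Put
$$\delta_n=\frac{\sqrt p+\sqrt{2\log(2/\alpha)}}{\sqrt n},\qquad r_n=M(2\delta_n+\delta_n^2).$$

1. *Screen.* Retain the models $\theta'\in\Theta(k,M)$ with $\|\Sigma(\theta')-\hat\Sigma\|\le r_n$.
2. *Interval.* Let $J_n$ be the closed convex hull of their effects.
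3. *Estimate.* Compute $J_n$ with $\alpha=1/n$. If it is non-empty and has length at most $\ell_n=n^{-1/4}\log n$, let $\hat\tau_n$ be its midpoint. Otherwise abstain.

The retained set is semialgebraic, so the procedure is measurable. It does not use the constants of Theorem 8.

**Theorem 10 (Uniform consistency with hidden confounders).** *Let $\tau$ be any effect.*

1. *For every $n$, the interval $J_n$ is honest over $\Theta(k,M)$.*
2. *Let $\theta\in\Theta(k,M)$, and let $H$ identify $\tau$, with misfit $d$ and margin $\lambda>0$ at $\Sigma(\theta)$. Then, with $C_\alpha$ depending also on $\alpha$,*
$$E_\theta|J_n|\le C_\alpha\,\lambda^{-2p}\,k^{-1/2}\,(d+n^{-1/2})^{1/2}.$$
3. *The estimator is uniformly consistent. For $n\ge3$,*
$$\sup_{\theta\in\Theta(k,M)}P_\theta\bigl(\hat\tau_n\text{ reports and }|\hat\tau_n-\tau(\theta)|>\ell_n\bigr)\le1/n.$$
4. *For every $\lambda_0>0$ there is $n_0=n_0(p,M,\tau,k,\lambda_0)$ such that, for $n\ge n_0$, the estimator reports with probability at least $1-1/n$ at every $\theta$ as in part 2 with $\lambda\ge\lambda_0$ and $d\le n^{-1/2}$.*
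5. *Suppose that $H$ does not identify $\tau$. Then there is a covariance faithful to $H$ at which, for all small $k$ and large $M$, every estimator that is uniformly consistent over $\Theta(k,M)$ abstains with probability tending to one.*

Parts 1 and 3 hold on the whole class, including its unfaithful members. Parts 4 and 5 show that the estimator reports for exactly the equivalence classes for which this can be guaranteed. The proof is in Appendix B.6.

**Corollary 11 (The minimax length).** *Let $\theta_0$ be faithful with graph $H_*$ and margin $\lambda_0$, and let it satisfy the bounds defining $\Theta(M)$ strictly. For the effect of $a$ on $b$,*
$$\inf_{J\text{ honest over }\Theta(k,M)}E_{\theta_0}|J|\ \asymp\ \min\{1,\ k^{-1/2}n^{-1/4}\},$$
*uniformly in $n\ge1$ and $k\le\lambda_0/2$. The constants depend on $\theta_0$, $M$ and $\alpha$.*

**Remark 12 (The exponent).** Replace $s^2$ in (FF) by $s^\gamma$, with $\gamma\ge1$. The proofs of Theorems 7 and 8 then apply with $4p$ replaced by $2p\gamma$ and square roots by $\gamma$-th roots. They give length $O((k\sqrt n)^{-1/\gamma})$ at faithful covariances. So a linear bound, as in triangle faithfulness, gives the parametric rate. But for $\gamma<2$ the condition excludes the models of Section 3 with small $t\ne0$, where $\rho\asymp t^2$ and $s\asymp|t|$. It then acts as a lower bound on an edge strength. The exponent two is the smallest for which Proposition 5 holds.

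## 5 Discussion

Hidden confounders do not prevent uniformly consistent causal inference with weak edges, but they change both the assumption and the rate. Triangles must be extended to fans, and coefficients replaced by the strengths of inducing paths. The worst-case rate is $n^{-1/4}$ however the assumption is chosen, as long as weak edges are admitted. In particular, an arrowhead found by FCI can leave room for an effect of order $n^{-1/4}$ in the direction that it appears to exclude.

**Limitations.** The models are linear, Gaussian and acyclic, without selection bias. The number of observed variables is fixed, and we have not optimized the constants or the power of $\lambda$. The procedure takes $k$ and $M$ as inputs. It optimizes over all graphs, so it is not practical for large $p$, and we report no simulations. The length guarantee concerns distributions close to one that is faithful to a MAG. The rate is sharp as a worst case over graphs and effects, not for each effect separately. We do not claim that (FF) is the weakest sufficient condition.

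**Open questions.** Which identified effects admit the parametric rate under an assumption that still tolerates edges of all scales? Is rule R3 the only source of second-order arrowheads? Can a conservative version of FCI attain the bound of Theorem 10 efficiently on sparse graphs?

## A Proofs for the four-variable model

Constants in this appendix may depend on $\theta_0$ and $\alpha$.

**A two-parameter family.** Let $\Sigma_0=\Sigma(\theta_0)$. Obtain $\Sigma_\delta$ by adding $\delta$ to its entries $(u,v)$ and $(v,u)$. For small $t$ and $\delta$, take $X\sim N(0,\Sigma_\delta)$ and define
$$\varepsilon_a=X_a,\qquad\varepsilon_b=X_b-tX_a,\qquad
\varepsilon_x=X_x-\frac{\operatorname{Cov}(X_x,\varepsilon_b)}{\operatorname{Cov}(X_b,\varepsilon_b)}X_b\quad(x=u,v).$$
Then $\varepsilon_u$ and $\varepsilon_v$ are uncorrelated with $\varepsilon_b$. This defines a model $\theta(t,\delta)$ with covariance $\Sigma_\delta$ and graph contained in $H_*\cup\{a\to b,\ u\leftrightarrow v\}$. Its effect of $a$ on $b$ is $t$. It is continuous in $(t,\delta)$, and $\theta(0,0)=\theta_0$.

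We compute $\operatorname{Cov}(X_u,X_v\mid X_b)$ in two ways. It equals $\delta$, because it vanishes under $\Sigma_0$. It also equals $\operatorname{Cov}(\varepsilon_u,\varepsilon_v\mid X_b)$, and $\operatorname{Cov}(\varepsilon_x,X_b)=t\omega_{ax}$ for $x=u,v$. Hence
$$\omega_{uv}=\delta+\kappa(t)t^2,\qquad\kappa(t)=\omega_{au}\omega_{av}/(\Sigma_0)_{bb}.\tag{1}$$
The function $\kappa$ is continuous and does not depend on $\delta$, and $\kappa(0)\ne0$.

The Kullback–Leibler divergence of $N(0,\Sigma_0)$ from $N(0,\Sigma_\delta)$ is $O(\delta^2)$. Pinsker's inequality gives
$$d_{\rm TV}(P_{\theta_0},P_{\theta(t,\delta)})\le C\sqrt n\,|\delta|.\tag{2}$$

*Proof of Theorem 3.* Take $\delta=-\kappa(t)t^2$. By (1), $\omega_{uv}=0$, so the model lies in $\Theta_{H_*\cup\{a\to b\}}$. For small $t>0$ none of its partial correlations vanishes, so it is faithful and belongs to the class. Take $t=c_1n^{-1/4}$, with $c_1$ so small that this holds and that (2) is at most $(1-2\alpha)/2$. Lemma 2 gives the bound. ∎

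*Proof of Corollary 11.* The model $\theta_0$ belongs to $\Theta(k,M)$, because $k\le\lambda_0$ and $s\le1$. The upper bound follows from Theorem 10(2) and the boundedness of the effect.

For the lower bound take $\delta=Mkt^2$. For small $t>0$, uniformly in $k$, the model $\theta(t,\delta)$ lies in $\Theta(M)$. All its partial correlations other than $\rho(u,v\mid b)$ then have absolute value at least $\lambda_0/2\ge k$.

A subgraph that links $u$ and $v$ must contain $a\to b$ or $u\leftrightarrow v$. By (1), $|\omega_{uv}|\le t$ for small $t$, so $s(u,v)\le t$. Conditional variances are at most $M$, so
$$|\rho(u,v\mid b)|\ge\delta/M=kt^2\ge k\,s(u,v)^2 .$$
Thus $\theta(t,\delta)\in\Theta(k,M)$. Take $t=c_1\min\{1,k^{-1/2}n^{-1/4}\}$ with $c_1$ small, and apply (2) and Lemma 2. ∎

## B Proofs for general graphs

### B.1 Known facts and three lemmas

We use four published results.

- **(F1)** For $\theta\in\Theta_F$, every separation of $F$ gives a zero partial correlation. For almost every $\theta\in\Theta_F$ there are no other zeros (Spirtes et al., 1998; Koster, 1999).
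- **(F2)** Two vertices can be separated in $F$ if and only if they are not linked. In that case $\mathrm{An}(\{u,v\})\setminus\{u,v\}$ separates them. The graph $\mathrm{MAG}(F)$ is a MAG equivalent to $F$, with the same ancestor relation. (Apply Richardson and Spirtes, 2002, Section 4, to the DAG with one hidden parent for each bidirected edge.)
- **(F3)** If $H$ is a MAG and $d_H(\Sigma)=0$, then $\Sigma=\Sigma(\theta)$ for some $\theta\in\Theta_H$ (Richardson and Spirtes, 2002, Section 8). Its coefficient matrix is $B_H(\Sigma)$, since each error is uncorrelated with the parents of its vertex.
- **(F4)** Two MAGs are equivalent if and only if they have the same adjacencies and, on every path $\langle u,q_1,\dots,q_m,b,v\rangle$, $m\ge0$, that is discriminating in both, $b$ is a collider in both or in neither (Spirtes and Richardson, 1997).

We also use a standard consequence of the definitions.

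- **(F5)** A set $W$ that separates the endpoints of a discriminating path contains every $q_i$. It contains $b$ if and only if $b$ is a non-collider.

Indeed, if $q_1,\dots,q_{i-1}\in W$, then the path $\langle u,q_1,\dots,q_i,v\rangle$ ending in $q_i\to v$ can be blocked only at $q_i$, so $q_i\in W$. The full path must then be blocked at $b$.

*Proof of Lemma 1.* Let $F\simeq H$, and let $\theta\in\Theta_F$ have a covariance faithful to $F$. By (F1) such models are dense in $\Theta_F$. By (F3), some $\theta'\in\Theta_H$ has the same covariance and has effect $\tau_H(\Sigma(\theta))$.

The graphs of $\theta$ and $\theta'$ are subgraphs of $F$ and $H$, so they have at least the separations of $H$. By (F1) and faithfulness they have no others. Hence both models are faithful, with graphs equivalent to $H$.

If $\tau$ is identified, all such pairs have equal effects. If all such pairs have equal effects, then by continuity $\tau=\tau_H\circ\Sigma$ on every $\Theta_F$ with $F\simeq H$, and so $\tau$ is identified. Both claims follow. ∎

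**Lemma 13 (Monomials).** *Let $f$ be a polynomial in the parameters of $\Theta_G$. Suppose that it vanishes on $\Theta_F$ for every $F$ in a family $\mathcal F$ of subgraphs of $G$. Then every $\theta\in\Theta(M)$ with graph $G$ satisfies*
$$|f(\theta)|\le C_f\max\{w(E):E\subseteq G\text{ is contained in no member of }\mathcal F\},$$
*where $C_f$ depends only on $f$, $p$ and $M$, and an empty maximum is zero.*

*Proof.* The set $\Theta_F$ is open in the coordinate subspace on which the edge parameters outside $F$ vanish. So $f$ vanishes on this subspace, and it has no monomial whose edge variables all belong to $F$. Thus the edge variables of each monomial of $f$ form a set $E$ contained in no member of $\mathcal F$. The parameters are bounded on $\Theta(M)$, so that monomial is at most a constant times $w(E)$. ∎

For given $p$ and $\tau$ we apply this lemma to finitely many polynomials, so one constant serves for all.

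**Lemma 14 (The link graph).** *The graph $L$ contains $G$ and has the same ancestor relation. It contains $\mathrm{MAG}(F)$ for every $F\subseteq G$. If two vertices are linked in $F$, they are linked in a subgraph of $F$ with at most $2p$ edges.*

*Proof.* The first claim is immediate. Inducing paths and ancestor relations of $F$ persist in $G$, so the directed edges of $\mathrm{MAG}(F)$ lie in $L$.

Suppose that an inducing path between $u$ and $v$ starts with $u\to x$. Then $x$ is an ancestor of $u$ or $v$. By acyclicity it is an ancestor of $v$, and hence so is $u$. Therefore, if $u\leftrightarrow v$ is in $\mathrm{MAG}(F)$, every inducing path of $F$ between them has arrowheads at both ends. So this edge lies in $L$.

For the last claim, keep one inducing path. For each vertex of $\mathrm{An}_F(\{u,v\})\setminus\{u,v\}$, keep also the first edge of a shortest directed path to $\{u,v\}$. ∎

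Write $A(u,v)=\mathrm{An}_G(\{u,v\})\setminus\{u,v\}$.

**Lemma 15 (Plain pairs).** *Let $\theta\in\Theta(M)$, and let the pair $u,v$ be plain. Then the only inducing path of $G$ between them is an edge $e$, and*
$$s(u,v)=w(e)\le C\,|\rho(u,v\mid A(u,v))|.$$
*Moreover, $A(u,v)$ separates $u$ and $v$ in every subgraph of $L$ in which they are not adjacent.*

*Proof.* The unique inducing path in $L$ is the edge $e$ of $L$ between $u$ and $v$. Inducing paths of $G$ are inducing in $L$, so $e$ is also the only one in $G$. Hence $s(u,v)=w(e)$.

Put $A=A(u,v)$ and $D=A\cup\{u,v\}$. This set contains its ancestors, so $X_D$ follows the model given by the submatrices $B_{DD}$ and $\Omega_{DD}$. A path between $u$ and $v$ whose interior vertices are colliders in $A$ is inducing. So $e$ is the only such path, in $G$ and in $L$.

*Separation.* Consider a path that is open given $A$ in a subgraph of $L$. Each of its vertices is an ancestor of an endpoint or of a collider, and therefore lies in $D$. Its interior vertices thus lie in $A$, so they are colliders. The path must be $e$.

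*The case $e=u\to v$.* Here $v$ has no child in $D$. With $N=\Omega_{DD}^{-1}$,
$$(\Sigma_{DD}^{-1})_{uv}=N_{uv}-\sum_{i\in D}\beta_{ui}N_{iv}.$$
For $i\neq v$, we have $N_{iv}=0$ unless a bidirected path in $D$ joins $i$ to $v$. No such path starts at $u$. None starts at a child $i\ne v$ of $u$ either, since $u\to i\leftrightarrow\cdots\leftrightarrow v$ would be inducing. So $(\Sigma_{DD}^{-1})_{uv}=-\beta_{uv}N_{vv}$. The left side has absolute value at most $M|\rho(u,v\mid A)|$, and $N_{vv}\ge1/\omega_{vv}\ge c$.

*The case $e=u\leftrightarrow v$.* Neither endpoint is an ancestor of the other, since $L$ would then contain a second edge. So neither has a child in $D$. Hence $X_A$ is an invertible linear function of $\varepsilon_A$, and $X_u-\varepsilon_u$ and $X_v-\varepsilon_v$ are linear in $X_A$. It follows that
$$\operatorname{Cov}(X_u,X_v\mid X_A)=\omega_{uv}-\Omega_{uA}\Omega_{AA}^{-1}\Omega_{Av}.$$
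The last term vanishes, because no bidirected path joins $u$ and $v$ through $A$. Thus $|\omega_{uv}|\le M|\rho(u,v\mid A)|$. ∎

Finally, let $f_{uv|W}=\det\Sigma(\theta)_{(u,W),(v,W)}$. This is a polynomial on $\Theta_G$ with integer coefficients, because $(I-B)^{-1}=\sum_{j<p}B^j$. The partial correlation is $f_{uv|W}$ divided by the geometric mean of two principal minors. So on $\Theta(M)$,
$$c\,|f_{uv|W}|\le|\rho(u,v\mid W)|\le C\,|f_{uv|W}|.\tag{3}$$

### B.2 Proof of Proposition 5

We have $\|B\|\le\frac12$ and $\|\Omega-I\|\le\frac12$. So the eigenvalues of $\Sigma$ lie in $[2/9,6]$, and $\theta\in\Theta(6)$.

Fix a linked pair $u,v$ and any set $W$, and put $f=f_{uv|W}$. By the Cauchy–Binet formula, $f$ is a sum of products of one minor of $\Omega$ and two minors of $(I-B)^{-1}$. Since $\det(I-B)=1$, each minor of $(I-B)^{-1}$ is, up to sign, a minor of $I-B$. Hence $f$ has degree at most two in each edge parameter, and total degree at most $2p^2$ in these parameters.

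Among the subgraphs that link $u$ and $v$, let $F$ maximize $T=\prod_{e\in F}t_e$. Then $s(u,v)\le T$. By (F1) and (F2), $f$ is not identically zero on $\Theta_F$. Rescaling the variables shows that this remains true with unit error variances. So $f$ has a monomial in the edges of $F$ with a non-zero integer coefficient and exponents at most two. As a polynomial in $U$, it therefore has a coefficient of absolute value at least $T^2$.

Carbery and Wright (2001) show that a polynomial $g\ne0$ of degree at most $j$ in a uniform point of a convex body satisfies
$$\Pr(|g|\le x\|g\|_{L^2})\le C_jx^{1/j}.$$
All norms on polynomials of bounded degree in a bounded number of variables are equivalent, so $\|f\|_{L^2}\ge cT^2$. By (3),
$$\Pr\bigl(|\rho(u,v\mid W)|<kT^2\bigr)\le Ck^{1/(2p^2)}.$$
A union bound over $u$, $v$ and $W$ completes the proof. ∎

### B.3 Proof of Theorem 6

**Parts 1 and 2.** Let $H$ have the edges
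$$u\to q_1\leftrightarrow\cdots\leftrightarrow q_m\leftrightarrow b\leftrightarrow v,\qquad q_i\to v\quad(1\le i\le m).$$
Put $Q=\{q_1,\dots,q_m\}$ and $\tau=\beta_{q_mv}$. The set $Q$ is the only separator of $u$ and $v$. The empty set separates every other non-adjacent pair, so $H$ is a MAG.

*Identification.* Let $F\simeq H$, and apply (F4) to $\mathrm{MAG}(F)$. The unshielded triples make each $q_i$ a collider on the chain $u,q_1,\dots,q_m,b$. The paths $\langle u,q_1,\dots,q_i,v\rangle$, taken in order of $i$, then force $q_i\to v$. The full discriminating path forces $q_m\leftrightarrow b\leftrightarrow v$.

So the only possible directed edges of $F$ are $u\to q_1$ and the edges $q_i\to v$. An inducing path between consecutive members of $u,q_1,\dots,q_m$ could have only $u$ as an interior vertex, and $u$ has only one neighbour. Thus these pairs are joined in $F$ by edges with arrowheads at the $q_i$.

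An edge $q_i\leftrightarrow v$ would now link $u$ and $v$, which is impossible. Hence $\varepsilon_v$ is uncorrelated with $X_Q$, and $\tau$ is a coefficient in the regression of $X_v$ on $X_Q$.

*The second model.* Starting from $\theta$, regress $\varepsilon_{q_m}$ on $X_b=\varepsilon_b$. This replaces $q_m\leftrightarrow b$ by $b\to q_m$. Then replace the equation of $v$ by its regression on all the other variables. The resulting model $\theta'$ has the same covariance.

Let $\Omega_*$ be the tridiagonal covariance of $(\varepsilon_{q_1},\dots,\varepsilon_{q_m},\varepsilon_b)$ under $\theta$. Since $\varepsilon_v$ is correlated only with $\varepsilon_b$,
$$\tau(\theta')-\tau(\theta)=\omega_{bv}(\Omega_*^{-1})_{q_mb}.$$
This is non-zero, because $(\Omega_*^{-1})_{q_mb}$ equals $-\omega_{q_mb}$ times a ratio of principal minors.

The graph of $\theta'$ lies in the chain $u\to q_1\leftrightarrow\cdots\leftrightarrow q_m\leftarrow b$ together with an edge from each of these vertices into $v$. Its only inducing paths are edges. So it equals its link graph, and its linked pairs are plain.

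By faithfulness of $\theta$, the only partial correlation of a linked pair that can vanish is $\rho(u,v\mid Q)$. Each path of length at least two from $u$ to $v$ follows the chain and then jumps to $v$. If it jumps at some $q_i$, then $Q$ contains a non-collider and does not open it. The remaining path is a fan of order $m$. This proves part 2. For $m=1$ the graph of $\theta'$ is a DAG, which proves part 1.

**Part 3.** Let $H$ be the DAG
$$a_1\to z\leftarrow a_2,\qquad z\to x_1\to y,\qquad z\to x_2\to y,$$
and let $\tau=\beta_{x_1y}$.

If $F\simeq H$, the unshielded triples force $z\to x_i\to y$ in $\mathrm{MAG}(F)$. These edges lie in $F$, because no other directed paths are available. An edge $x_i\leftrightarrow y$ would link $z$ and $y$. So $y$ has no bidirected edge, and $\tau$ is identified by regression on $x_1$ and $x_2$.

Choose small non-zero $h_1,h_2$ with $h_1\beta_{zx_1}+h_2\beta_{zx_2}=0$, and add $h_i$ to $\beta_{x_iy}$. The new error of $y$ is
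$$\varepsilon_y-h_1X_{x_1}-h_2X_{x_2}=\varepsilon_y-h_1\varepsilon_{x_1}-h_2\varepsilon_{x_2}.$$
The resulting model $\theta'$ has the same covariance and a different effect. Its graph is $H\cup\{x_1\leftrightarrow y,\ x_2\leftrightarrow y\}$, and its MAG is $H\cup\{z\to y\}$.

The MAG coefficient of $z\to y$ is zero. Every other edge of either graph joins a pair adjacent in $H$, whose partial correlations are all non-zero. So all the stated inequalities hold for small $k$. ∎

### B.4 Proof of Theorem 7

We take $c<1$, so that $\eta<1$.

**Step 0: every separation of $G_\eta$ holds in $H$.** Suppose that $W$ separates $u$ and $v$ in $G_\eta$. By (F1), $f_{uv|W}$ vanishes on $\Theta_{G_\eta}$. Any edge set not contained in $G_\eta$ has weight at most $\eta$. Lemma 13 and (3) give $|\rho(u,v\mid W)|\le C_1\eta$. For $c<1/C_1$ this is less than $\lambda$, so $W$ separates the pair in $H$.

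By (F2), every pair adjacent in $H$ is therefore adjacent in $\mathrm{MAG}(G_\eta)$. Let $H'$ be the subgraph of $\mathrm{MAG}(G_\eta)$ formed by the edges on these pairs. It is ancestral and has the adjacencies of $H$. By Lemma 14 it lies in $L$.

Call a pair *extra* if it is adjacent in $\mathrm{MAG}(G_\eta)$ but not in $H$.

**Step 1: extra pairs have no legal separator.** By Lemma 14, an extra pair has $s(u,v)\ge\eta^{2p}$. By (FF), every legal $W$ then satisfies $|\rho(u,v\mid W)|\ge k\eta^{4p}>d$. So no set that separates the pair in $H$ is legal. Some set does separate it, because $H$ is a MAG. Hence every extra pair is plain.

**Step 2: $H'$ is a MAG.** Take a pair that is not adjacent in $H'$. If it is not extra, it can be separated in $\mathrm{MAG}(G_\eta)$, and hence in the subgraph $H'$. If it is extra, it is plain, and Lemma 15 gives a separator.

**Step 3: $H'\simeq H$.** Let $\pi=\langle u,q_1,\dots,q_m,b,v\rangle$ be discriminating in both graphs.

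If $u,v$ is not extra, choose a separator in $\mathrm{MAG}(G_\eta)$. It separates the pair in $H'$, and by Step 0 also in $H$. By (F5), $b$ has the same collider status in both graphs.

If $u,v$ is extra, choose a separator $W$ in $H$, and suppose that the status of $b$ differs. By (F5), $W$ contains every $q_i$. It contains $b$ exactly when $b$ is a non-collider in $H$, that is, exactly when $b$ is a collider in $H'$. So $W$ opens $\pi$, viewed as a fan of $H'\subseteq L$. This contradicts Step 1.

Now (F4) gives $H'\simeq H$.

**Step 4: there are no extra pairs.** Let $u,v$ be any plain pair that is not adjacent in $H$, and let $e$ be its edge. By Lemma 15, $A(u,v)$ separates the pair in $H'$. By Step 3 it does so in $H$. The inequality of Lemma 15 gives
$$s(u,v)=w(e)\le C_2d.\tag{4}$$

Suppose that the pair is extra. It is then linked in $G_\eta$, so $e\in G_\eta$. Thus
$$\eta<w(e)\le C_2d<C_2\eta^{4p}\le C_2c\,\eta,$$
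which is impossible for $c\le1/C_2$. So there are no extra pairs, and $G_\eta\simeq\mathrm{MAG}(G_\eta)=H'\simeq H$.

**Step 5: the strengths.** Let $u,v$ be non-adjacent in $H$. If they are not linked in $G$, then $s(u,v)=0$. If the pair is plain, (4) applies, and $d\le\sqrt{d/k}$. Otherwise every set is legal. Applying (FF) to a separator in $H$ gives $k\,s(u,v)^2\le d$. ∎

### B.5 Proof of Theorem 8

Write $d=d_H(\Sigma)$ and $\lambda=\lambda_H(\Sigma)$. Put $\eta=c\lambda$, with $c$ from Theorem 7, and let $\Delta(\theta)=\tau(\theta)-\tau_H(\Sigma(\theta))$.

The function $\Delta$ is bounded on $\Theta(M)$. If $d\ge k\eta^{4p}$, then $\lambda^{-2p}\sqrt{d/k}\ge c^{2p}$, and the claim holds for $C$ large. So assume $d<k\eta^{4p}$. Theorem 7 then applies.

**Where the error vanishes.** Let $\mathcal F$ consist of the graphs $F$ with $G_\eta\subseteq F\subseteq G$ in which every linked pair is adjacent in $H$.

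Each such $F$ is equivalent to $H$. Indeed, $\mathrm{MAG}(F)$ has exactly the adjacencies of $H$, because $F$ contains $G_\eta\simeq H$. A separator of a pair in $F$ also separates it in the subgraph $G_\eta$, and hence in $H$. So (F5) and (F4) give $\mathrm{MAG}(F)\simeq H$.

By Lemma 1, $\Delta$ vanishes on $\Theta_F$ for every $F\in\mathcal F$.

**The monomials of the error.** On $\Theta_G$ we have $\Delta=f/g$, where $f$ is a polynomial and $g$ is a product of principal minors of $\Sigma(\theta)$. The denominator is bounded below on $\Theta(M)$. By Lemma 13, it suffices to bound $w(E)$ for sets $E\subseteq G$ contained in no member of $\mathcal F$.

For such a set, $E\cup G_\eta\notin\mathcal F$. So $E\cup G_\eta$ links a pair $u,v$ that is not adjacent in $H$. By Lemma 14, the pair is linked in some $F_0\subseteq E\cup G_\eta$ with at most $2p$ edges. All weights are at most one, and $F_0\setminus G_\eta\subseteq E$. Therefore
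$$s(u,v)\ \ge\ w(F_0)\ \ge\ \eta^{2p}\,w(F_0\setminus G_\eta)\ \ge\ \eta^{2p}\,w(E).$$
Theorem 7 gives $w(E)\le C\eta^{-2p}\sqrt{d/k}$, which proves the claim. ∎

### B.6 Proof of Theorem 10

Write $\Sigma=\Sigma(\theta)$.

**Parts 1 and 3.** Let $Z$ be an $n\times p$ standard Gaussian matrix. With probability at least $1-2e^{-x^2/2}$, all singular values of $Z$ lie within $\sqrt p+x$ of $\sqrt n$ (Davidson and Szarek, 2001). Hence $\|\hat\Sigma-\Sigma\|\le r_n$ with probability at least $1-\alpha$. On this event the true model is retained, so $\tau(\theta)\in J_n$. This proves part 1. With $\alpha=1/n$ it also proves part 3.

**A deterministic length bound.** Put $R=r_n+\|\hat\Sigma-\Sigma\|$. Every retained $\theta'$ satisfies $\|\Sigma(\theta')-\Sigma\|\le R$. The partial correlations and $\tau_H$ are smooth on the compact convex set of covariances with eigenvalues in $[1/M,M]$. Let $C_3$ be a common Lipschitz constant.

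Suppose first that $C_3R\le\lambda/2$. Every retained $\theta'$ then has margin at least $\lambda/2$ and misfit at most $d+C_3R$. Theorem 8, applied to $\theta'$, gives
$$|\tau(\theta')-\tau_H(\Sigma)|\le C(\lambda/2)^{-2p}\sqrt{(d+C_3R)/k}+C_3R .$$
Since $C_3R\le1$, it follows that
$$|J_n|\le C\,\lambda^{-2p}\sqrt{(d+R)/k}.\tag{5}$$

If instead $C_3R>\lambda/2$, then $\lambda^{-2p}\sqrt R\ge(2C_3)^{-1/2}$. Since $\tau$ is bounded on $\Theta(M)$, (5) holds again after enlarging $C$.

**Part 2.** We have $E\|\hat\Sigma-\Sigma\|\le M\sqrt{p(p+1)/n}$, so $ER\le C_\alpha n^{-1/2}$. Apply Jensen's inequality to (5).

**Part 4.** With $\alpha=1/n$ we have $r_n\le C\sqrt{\log n/n}$. With probability at least $1-1/n$, the true model is retained and $R\le2r_n$. On this event $J_n$ is non-empty, and (5) gives
$$|J_n|\le C\lambda_0^{-2p}k^{-1/2}(\log n/n)^{1/4}.$$
This is at most $\ell_n$ for $n\ge n_0$.

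**Part 5.** Lemma 1 gives two faithful models with a common covariance, faithful to $H$, and with different effects. In a faithful model, all partial correlations of linked pairs are non-zero. So both models belong to $\Theta(k,M)$ for small $k$ and large $M$, and Lemma 2 applies. ∎
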